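\documentclass{elsarticle}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\epsp}{\varepsilon_{\mathrm p}}
\newcommand{\calT}{\mathcal T}
\newcommand{\calR}{\mathcal R}
\newcommand{\calH}{\mathcal H}
\newcommand{\Tref}{T_{\mathrm r}}
\newcommand{\Vd}{V_{\mathrm d}}
\newcommand{\Ed}{E_{\mathrm d}}
\newcommand{\nbar}{\overline n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\numberwithin{equation}{section}


\begin{document}
\begin{frontmatter}

\title{A short proof of the Riesz basis property of Floquet modes in
semi-infinite periodic waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

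\begin{abstract}
We consider the Helmholtz equation with a bounded periodic coefficient in the
half-strip $(0,\infty)\times(0,L)$. Hohage and Soussi proved that its radiating
solutions have a Riesz basis of Floquet modes, that translation by one period
has Jordan form in this basis with finitely many nontrivial blocks, and that
the traces of the basis form a Riesz basis whenever the boundary value problem
is well posed. We give a short, self-contained proof of this theorem under the
same hypotheses. It rests on one estimate for the Laplacian in exponentially
weighted spaces. The modes are given by a Neumann series, and no
quasi momenta have to be located or counted beforehand.
\end{abstract}

\begin{keyword}
periodic waveguide \sep Floquet mode \sep Riesz basis \sep Jordan form \sep
exponential weight
\MSC 35P10 \sep 35J05 \sep 78A50
\end{keyword}

\end{frontmatter}

\section{Introduction}

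In a homogeneous waveguide, separation of variables expands every radiating
field into propagating and evanescent modes. In a periodic waveguide the
natural substitutes are the Floquet modes, see \cite{Kuchment,NP}. They are not
orthogonal, and it is not obvious that there are enough of them. The question
matters for the construction of transparent boundary conditions, and it was
raised in this context by Joly, Li and Fliss \cite{JLF} and by Fliss
\cite{Fliss}.

Hohage and Soussi \cite{HS} answered it for two-dimensional waveguides. They
locate and count the characteristic values of the Floquet transformed operator
by means of the Gohberg--Sigal theorem \cite{GS} and a homotopy in the
frequency. Then they estimate the eigenvectors and their traces, and prove
independence of the modes by an induction over the decay rates. Completeness is
derived from an auxiliary Robin problem, with the help of unique continuation
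and of asymptotic results from \cite{NP}. Later Zhang \cite{Zhang} used the
Floquet--Bloch transform and a residue calculus to expand limiting absorption
solutions into generalized eigenfunctions, at frequencies where no group
velocity vanishes.

The purpose of this paper is to prove the theorem of \cite{HS} without these
steps. We sort the solutions on the full strip by their exponential rate. The
solutions with rate in a given interval form a translation invariant space, and
a Neumann series identifies it with the corresponding space of harmonic
functions. If that space is one-dimensional, we have found a Floquet mode. The
same device on the half-strip gives completeness. Beyond basic facts on Sobolev
spaces we only use Plancherel's theorem, the open mapping theorem, the Fredholm
alternative and the Jordan form of a matrix.

Several ingredients are borrowed. From \cite{HS} we keep the comparison with
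frequency zero through a compact perturbation of a reference operator, which
is the idea behind Bari's theorem \cite[Ch.~VI]{GK}, and the use of parity for
double eigenvalues of the cross section. Weighted estimates in spectral gaps go
back to Agmon and Nirenberg \cite{AN}. They are closely related to Thomas'
method of complex quasi momenta \cite{Thomas}; see also \cite{Elton} for their
use in periodic problems and \cite{KM} for weights with different rates at the
two ends of a cylinder. Splitting off invariant spaces by exponential rates is
the Lyapunov--Perron method. For Floquet theory of parabolic equations in a
similar spirit we refer to Chow, Lu and Mallet-Paret \cite{CLM} and to the work
of Miloslavskii described in \cite[Ch.~5]{Kuchment}. No result of these works
is needed in our proof.

We state the theorem in \S\ref{sec:problem} and fix notation in
\S\ref{sec:prelim}. The modes are constructed in \S\ref{sec:modes}, their
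completeness is shown in \S\ref{sec:T}, and the theorem is deduced in
\S\ref{sec:proof}. An appendix contains a lemma on the propagating modes.

\section{Statement of the problem and the main result}\label{sec:problem}

The setting is that of \cite{HS}. Let $S:=\R\times(0,L)$ and
$S^+:=(0,\infty)\times(0,L)$, let $\omega$ be a real frequency, and let
$\epsp\in L^\infty(S)$ be positive and $1$-periodic in $x_1$. We study
\begin{equation}\label{eq:pde}
\Delta v+\omega^2\epsp v=0,\qquad \gamma v(x_1,\cdot)=0,
\end{equation}
where $\gamma g$ stands for one of the pairs
\[
\big(g(0),g(L)\big),\qquad \big(g'(0),g'(L)\big),\qquad \big(g(0),g'(L)\big),
\]
or for the quasi-periodic pair
$\big(e^{i\beta}g(0)-g(L),\,e^{i\beta}g'(0)-g'(L)\big)$ with
$\beta\in[0,2\pi)$. As in \cite{HS}, we assume
\begin{equation}\label{eq:sym}
\epsp(x_1,x_2)=\epsp(x_1,L-x_2)\qquad\text{if }\beta\in\{0,\pi\}.
\end{equation}
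By $H^1_\gamma$ we denote the subspace of $H^1$ defined by those lateral
conditions that contain no derivative, with the $H^1$ norm. Solutions on $S$ or
$S^+$ are weak solutions that are \emph{locally in $H^1_\gamma$}, i.e.\ in
$H^1_\gamma$ on every bounded section $I\times(0,L)$. The translation operator
is $(\calT v)(x):=v(x_1+1,x_2)$.

\begin{definition}
A nonzero solution of \eqref{eq:pde} is a \emph{Floquet mode} with \emph{quasi
momentum} $\xi\in\C$ if it equals $e^{i\xi x_1}$ times a polynomial in $x_1$
whose coefficients are functions of $x$ that are $1$-periodic in $x_1$.
\end{definition}

For solutions $v,w$ the flux form
\[
q(v,w):=\int_0^L\big(\partial_{x_1}v\,\overline w
-v\,\overline{\partial_{x_1}w}\big)\,dx_2
\]
does not depend on $x_1$, by Green's formula. The radiation condition is
specified by Floquet modes $v_1^+,\dots,v_{\nbar}^+$, $\nbar\ge0$, with real
quasi momenta, such that
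\begin{equation}\label{eq:rad}
\begin{gathered}
q(v_j^+,v_k^+)=i\delta_{jk},\quad\text{and}\\
H^{1,+}_\gamma(S^+):=H^1_\gamma(S^+)\oplus
\operatorname{span}\{v_1^+,\dots,v_{\nbar}^+\}
\text{ is $\calT$-invariant.}
\end{gathered}
\end{equation}
In \cite{HS} these modes are the outgoing half of a basis of the propagating
modes; only \eqref{eq:rad} will be used here. The space $H^{1,+}_\gamma(S^+)$
is normed so that the sum is orthogonal and the $v_j^+$ are orthonormal. Let
$V$ be its closed subspace of solutions of \eqref{eq:pde} on $S^+$.

On the left boundary we consider
$\tau v:=\theta_{\rm D}v(0,\cdot)+\theta_{\rm N}\partial_{x_1}v(0,\cdot)$ with
$(\theta_{\rm D},\theta_{\rm N})\in\C^2\setminus\{0\}$. This trace takes values
in the Hilbert space $H^\tau_\gamma$, which is $H^{1/2}_\gamma((0,L))$ for
$\theta_{\rm N}=0$ and $H^{-1/2}_\gamma((0,L))$ otherwise (see
\S\ref{sec:cross}). The problem of finding $v\in V$ with prescribed $\tau v$ is
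\emph{well posed} if $\tau|_V:V\to H^\tau_\gamma$ has a bounded inverse. The
\emph{monodromy operator} is then $\calR:=\tau\calT(\tau|_V)^{-1}$. Recall that
a Riesz basis is the image of an orthonormal basis under an isomorphism of
Hilbert spaces.

\begin{theorem}[{\cite[Theorem 2.2]{HS}}]\label{theo:main}
\begin{enumerate}
\item The modes $v_1^+,\dots,v_{\nbar}^+$ can be extended to a Riesz basis
$\{v_n^+:n\in\N\}$ of $V$ consisting of Floquet modes, in which $\calT$ is
represented by an infinite Jordan matrix. All blocks of this matrix are finite,
and only finitely many have size greater than $1$.
\item If the problem with trace $\tau$ is well posed, then
$\{\tau v_n^+:n\in\N\}$ is a Riesz basis of $H^\tau_\gamma$, in which $\calR$
is represented by the same matrix.
\end{enumerate}
\end{theorem}

Sufficient conditions for well-posedness are given in \cite{HS}. We neither use
nor reprove them.

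\section{Preliminaries and outline of the proof}\label{sec:prelim}

We write $m:=\omega^2\epsp$ and $M:=\|m\|_{L^\infty}$. The letter $C$ denotes
constants that do not depend on the index $n$ or on the functions and sequences
being estimated.

\subsection{Expansion on the cross section}\label{sec:cross}

Let $(\psi_k)_{k\in\N}$ be an orthonormal basis of $L^2((0,L))$ with
$-\psi_k''=\kappa_k^2\psi_k$, $\gamma\psi_k=0$ and
$0\le\kappa_1\le\kappa_2\le\cdots$. The norm of $H^s_\gamma((0,L))$ is given by
$\sum_k(1+\kappa_k^2)^s|\langle g,\psi_k\rangle|^2=\|g\|^2$. For the four
boundary conditions the numbers $L\kappa_k$ are, respectively,
\[
\pi j\ \ (j\ge1),\qquad \pi j\ \ (j\ge0),\qquad \pi(j-\tfrac12)\ \ (j\ge1),
\qquad |\beta+2\pi j|\ \ (j\in\Z).
\]
Hence $\sum_{\kappa_k>0}\kappa_k^{-2}<\infty$, and we can fix $\delta\in(0,1]$
such that distinct values of $\kappa_k$ differ by at least $2\delta$. The
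eigenvalues are simple unless $\beta\in\{0,\pi\}$. In that case the nonzero
ones are double, and we take the two eigenfunctions proportional to
$\cos\kappa_k(x_2-L/2)$ and $\sin\kappa_k(x_2-L/2)$. Then every $\psi_k$ is
even or odd about $L/2$.

For a function $u$ on $S$ or $S^+$ let
$u_k(x_1):=\langle u(x_1,\cdot),\psi_k\rangle$. If $u$ is locally in
$H^1_\gamma$, then
\begin{equation}\label{eq:parseval}
\int_0^L\big(|u|^2+|\nabla u|^2\big)\,dx_2
=\sum_k\big(|u_k|^2+|u_k'|^2+\kappa_k^2|u_k|^2\big).
\end{equation}
Conversely, $u$ is locally in $H^1_\gamma$ if the right hand side is integrable
over bounded intervals. The equation $-\Delta u=f$ will always include the
lateral boundary condition. It is equivalent to $-u_k''+\kappa_k^2u_k=f_k$ for
all $k$. We call $u$ \emph{harmonic} if it holds with $f=0$.

\subsection{Floquet modes and root vectors of $\calT$}

\begin{lemma}\label{lemm:root}
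A solution $v\ne0$ of \eqref{eq:pde} is a Floquet mode with quasi momentum
$\xi$ if and only if $(\calT-e^{i\xi})^rv=0$ for some $r\in\N$.
\end{lemma}

\begin{proof}
For $g:=e^{-i\xi x_1}v$ the condition reads $(\calT-1)^rg=0$. It holds if $g$
is a polynomial of degree $<r$ with periodic coefficients. Conversely, if it
holds, then $p:=(\calT-1)^{r-1}g$ is periodic, and $(\calT-1)^{r-1}$
annihilates $g-x_1^{r-1}p/(r-1)!$. Induction on $r$ completes the proof.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{theo:main}}

We fix a large rate $\alpha$ and work with \emph{all} solutions on $S^+$ that
grow more slowly than $e^{\alpha x_1}$. Thus it plays no role whether the
frequency lies in a band, in a gap or at a band edge.
\begin{itemize}
\item In \S\ref{sec:modes} we construct a finite-dimensional invariant space
$E$ of solutions with rates in $(-\alpha,\alpha)$, and one Floquet mode $w_n$
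for each $\kappa_n>\alpha$.
\item In \S\ref{sec:T} we show that each of the solutions under consideration
is uniquely of the form $u+\sum c_nw_n$ with $u\in E$ and $(c_n)\in l^2$.
\item The radiation condition only restricts $u$. So the rest, done in
\S\ref{sec:proof}, is linear algebra in finite dimensions.
\end{itemize}

\section{Construction of Floquet modes}\label{sec:modes}

\subsection{The Laplacian in weighted spaces}

Let $L^2_a$ be the space with norm $\|f\|_a:=\|e^{ax_1}f\|_{L^2(S)}$. We call
$a\in\R$ \emph{admissible} if
\[
|a|\ge\max(1,4M/\delta)\qquad\text{and}\qquad
\big||a|-\kappa_k\big|\ge\delta\quad\text{for all }k.
\]

\begin{lemma}\label{lemm:green}
For admissible $a$ there is a linear operator $G_a$ on $L^2_a$, acting on each
coefficient $f_k$ separately, such that $u=G_af$ is locally in $H^1_\gamma$,
solves $-\Delta u=f$, and satisfies
\begin{align}
\|u\|_a&\le\frac{1}{\delta|a|}\|f\|_a,\qquad
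\|\nabla u\|_a\le\frac2\delta\|f\|_a,\label{eq:G1}\\
\|u\|_{H^1(S^+)}&\le\frac1{\sqrt{\delta a}}\|f\|_a\qquad\text{if }a>0.
\label{eq:G2}
\end{align}
\end{lemma}

\begin{proof}
Put $U_k:=e^{ax_1}u_k$ and $F_k:=e^{ax_1}f_k$. Under the unitary Fourier
transform in $x_1$ the equation becomes $p_k\widehat U_k=\widehat F_k$ with
$p_k(\eta):=\kappa_k^2-(i\eta-a)^2$, and
\[
|p_k(\eta)|^2=\big(\eta^2+(\kappa_k-|a|)^2\big)\big(\eta^2+(\kappa_k+|a|)^2\big)
\ge(\eta^2+\delta^2)(\eta^2+a^2+\kappa_k^2).
\]
We define $u$ by $\widehat U_k:=\widehat F_k/p_k$. Let $g$ be any of the three
functions
\[
ae^{ax_1}u_k=aU_k,\qquad e^{ax_1}u_k'=U_k'-aU_k,\qquad
\kappa_ke^{ax_1}u_k=\kappa_kU_k.
\]
Then $|\widehat g|\le(\eta^2+\delta^2)^{-1/2}|\widehat F_k|$. Plancherel's
theorem and the Cauchy--Schwarz inequality give
\[
\|g\|_{L^2}\le\frac1\delta\|F_k\|_{L^2},\qquad
\|g\|_{L^\infty}\le\frac1{\sqrt{2\pi}}\|\widehat g\|_{L^1}
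\le\frac1{\sqrt{2\delta}}\|F_k\|_{L^2}.
\]
We square these bounds and sum over $k$. The first one yields \eqref{eq:G1}.
Since $|a|\ge1$, the second one shows that \eqref{eq:parseval} is at most
$\frac3{2\delta}e^{-2ax_1}\|f\|_a^2$. Integration over $x_1>0$ gives
\eqref{eq:G2}.
\end{proof}

\subsection{Solutions on the full strip}

For admissible $a<b$ let $L^2_{a,b}$ be the space with norm
\[
\|f\|_{a,b}:=\|\min(e^{ax_1},e^{bx_1})f\|_{L^2(S)}
=\big(\|\chi_+f\|_a^2+\|\chi_-f\|_b^2\big)^{1/2},
\]
where $\chi_\pm$ is the indicator function of $\{\pm x_1>0\}$. Let $E(a,b)$ be
the space of solutions of \eqref{eq:pde} on $S$ that belong to $L^2_{a,b}$, and
let $E^0(a,b)$ be the space of harmonic functions in $L^2_{a,b}$.

Solving $h_k''=\kappa_k^2h_k$, we see that a basis of $E^0(a,b)$ is formed by
\begin{equation}\label{eq:harm}
e^{-\mu x_1}\psi_k(x_2)\qquad\text{with }\mu\in\{\kappa_k,-\kappa_k\}\cap(a,b),
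\quad k\in\N,
\end{equation}
together with $x_1\psi_1(x_2)$ if $\kappa_1=0$ and $a<0<b$.

The space $E(a,b)$ is $\calT$-invariant, because $m$ is periodic and a unit
shift changes the weight by a bounded factor. If $0\ne w\in E(a,b)$ and
$\calT w=\lambda w$, then $\lambda\neq0$. Summing $\|w\|_{a,b}^2$ cell by cell,
we find that $\sum_{l\ge0}|\lambda e^a|^{2l}$ and
$\sum_{l<0}|\lambda e^b|^{2l}$ converge, so
\begin{equation}\label{eq:annulus}
e^{-b}<|\lambda|<e^{-a}.
\end{equation}

\begin{proposition}\label{prop:J}
The operator
\[
Jv:=v-G_a(\chi_+mv)-G_b(\chi_-mv)
\]
is invertible on $L^2_{a,b}$ with $\|J^{-1}\|\le2$, and it maps $E(a,b)$ onto
$E^0(a,b)$. Moreover, $|\nabla v|\in L^2_{a,b}$ for all $v\in E(a,b)$.
\end{proposition}

\begin{proof}
The norm $\|\cdot\|_{a,b}$ is dominated by both $\|\cdot\|_a$ and
$\|\cdot\|_b$. Hence \eqref{eq:G1} and admissibility give
\[
\|v-Jv\|_{a,b}\le\tfrac14\|\chi_+v\|_a+\tfrac14\|\chi_-v\|_b
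\le\tfrac12\|v\|_{a,b},
\]
and $J$ is inverted by a Neumann series. By Lemma \ref{lemm:green} the function
$v-Jv$ is locally in $H^1_\gamma$ and $-\Delta(v-Jv)=mv$. So $v$ solves
\eqref{eq:pde} if and only if $Jv$ is harmonic. In this case the gradients of
$v-Jv$ and of $Jv$ lie in $L^2_{a,b}$, by \eqref{eq:G1} and \eqref{eq:harm}.
\end{proof}

\subsection{Slow and fast modes}

Fix $N$ with $\kappa_N<\kappa_{N+1}$ and $\kappa_N\ge\max(1,4M/\delta)$, and
put $\alpha:=\kappa_N+\delta$. The numbers $\pm\alpha$ are admissible, and so
are the numbers $\kappa_n\pm\delta\ge\alpha$ for $n>N$. We define
\[
E:=E(-\alpha,\alpha),\qquad E_n:=E(\kappa_n-\delta,\kappa_n+\delta)\quad(n>N).
\]
Proposition \ref{prop:J} shows that $\dim E=2N$. For $n>N$ the functions
\[
e_n(x):=\kappa_n^{-1/2}e^{-\kappa_nx_1}\psi_n(x_2)
\]
are orthogonal in $H^1(S^+)$, with $\|\nabla e_n\|_{L^2(S^+)}=1$ and
$\|e_n\|_{L^2(S^+)}=1/(\sqrt2\kappa_n)$. We set
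\[
w_n:=J^{-1}e_n\in E_n,
\]
where $J$ belongs to the interval $(a,b)=(\kappa_n-\delta,\kappa_n+\delta)$.
By \eqref{eq:harm} and Proposition \ref{prop:J}, the $w_k$ with
$\kappa_k=\kappa_n$ form a basis of $E_n$.

\begin{proposition}\label{prop:modes}
For $n>N$ there is $\lambda_n\in\C$ with $\calT w_n=\lambda_nw_n$, and
\begin{equation}\label{eq:close}
\|w_n-e_n\|_{H^1(S^+)}+\|w_n\|_{L^2(S^+)}\le C/\kappa_n.
\end{equation}
\end{proposition}

\begin{proof}
If $\kappa_n^2$ is a simple eigenvalue, then $w_n$ spans the invariant space
$E_n$, so it is an eigenvector. If it is double, then by \eqref{eq:sym} and the
choice of the $\psi_k$ both $J$ and $\calT$ commute with the reflection
$x_2\mapsto L-x_2$. Hence $w_n$ spans the even or the odd part of $E_n$, and
these parts are invariant as well.

With $a,b$ as above we have $\|e_n\|_{a,b}=(\delta\kappa_n)^{-1/2}$, and
therefore $\|w_n\|_{a,b}\le2(\delta\kappa_n)^{-1/2}$. We apply \eqref{eq:G2} to
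$w_n-e_n=G_a(\chi_+mw_n)+G_b(\chi_-mw_n)$. Since $b>a\ge\kappa_n/2$, this gives
\[
\|w_n-e_n\|_{H^1(S^+)}\le\frac{2M}{\sqrt{\delta a}}\|w_n\|_{a,b}
\le\frac{6M}{\delta\kappa_n}.
\]
The bound for $\|w_n\|_{L^2(S^+)}$ now follows from the one for $e_n$.
\end{proof}

\section{Properties of the operator $T$}\label{sec:T}

Let $Y$ be the Hilbert space of functions on $S^+$ that are locally in
$H^1_\gamma$ and satisfy
\[
\|v\|_Y^2:=\int_{S^+}e^{-2\alpha x_1}\big(|v|^2+|\nabla v|^2\big)\,dx<\infty.
\]
Denote by $X$ and $X^0$ its closed subspaces of solutions of \eqref{eq:pde} and
of harmonic functions. Let $l^2$ be the space of square summable sequences
$c=(c_n)_{n>N}$, and let $\calH:=E\oplus l^2$, with any inner product on $E$.

The $e_n$ are orthogonal and bounded in $H^1(S^+)$, and
$\sum_n\|w_n-e_n\|_{H^1(S^+)}^2<\infty$ by \eqref{eq:close}. Hence
$\sum c_nw_n$ converges in $H^1_\gamma(S^+)$ for $c\in l^2$, and
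\begin{equation}\label{eq:bessel}
\Big\|\sum_{n>N}c_nw_n\Big\|_{H^1(S^+)}\le C\|c\|_{l^2}.
\end{equation}
Also $E|_{S^+}\subset X$ by Proposition \ref{prop:J}. We thus have a bounded
operator
\[
T:\calH\to X,\qquad T(u,c):=u|_{S^+}+\sum_{n>N}c_nw_n.
\]

\subsection{Reference operator $\Tref$}

Let $h\in X^0$. For $k\le N$ its coefficient $h_k$ can be any solution of
$h_k''=\kappa_k^2h_k$. For $k>N$ it must be a multiple of $e^{-\kappa_kx_1}$,
since $\kappa_k>\alpha$. Terms with different $k$ are orthogonal in $Y$, and
\[
\|e_n\|_Y^2=\frac{1+2\kappa_n^2}{2\kappa_n(\kappa_n+\alpha)}
\in\big[\tfrac12,\tfrac32\big].
\]
Consequently, with the operator $J$ of the interval $(-\alpha,\alpha)$,
\[
\Tref:\calH\to X^0,\qquad \Tref(u,c):=(Ju)|_{S^+}+\sum_{n>N}c_ne_n
\]
is an isomorphism.

\subsection{Bijectivity of $T$}

\begin{proposition}\label{prop:T}
The operator $T:\calH\to X$ is bijective.
\end{proposition}

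\begin{proof}
\emph{Step 1: comparison with $\Tref$.}
For $v\in Y$ put $J_+v:=v-G_{-\alpha}(mv)|_{S^+}$, where $mv$ is extended to
$S$ by zero. By \eqref{eq:G1},
\begin{align*}
\|e^{-\alpha x_1}(v-J_+v)\|_{L^2(S^+)}
&\le\tfrac14\|e^{-\alpha x_1}v\|_{L^2(S^+)},\\
\|v-J_+v\|_Y&\le C\|e^{-\alpha x_1}v\|_{L^2(S^+)}.
\end{align*}
So $J_+$ is injective and bounded on $Y$, and it maps $X$ into $X^0$. The
operator $J_+T-\Tref:\calH\to X^0$ sends the $n$-th unit vector of $l^2$ to
\[
(w_n-e_n)-(w_n-J_+w_n),
\]
whose $Y$ norm is at most $C/\kappa_n$ by \eqref{eq:close}. Since
$\dim E<\infty$, this operator is Hilbert--Schmidt and hence compact. By the
Fredholm alternative, $\ker J_+T=\ker T$ is finite-dimensional, and
$J_+T:\calH\to X^0$ is bijective if $\ker T=\{0\}$.

\emph{Step 2: injectivity.}
We have $\calT T=TD$ with $D(u,c):=(\calT u,(\lambda_nc_n))$, so $\ker T$ is
$D$-invariant. If it is not trivial, it contains an eigenvector $(u,c)$ of $D$,
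say with eigenvalue $\lambda$. By \eqref{eq:annulus}, the eigenvalues of
$\calT$ on $E$ and on the distinct spaces $E_n$ lie in disjoint annuli.
Therefore either $c=0$, or $u=0$ and $c$ is supported on indices with the same
value of $\kappa_n$. In both cases $T(u,c)$ is the restriction to $S^+$ of a
nonzero function $w$ on $S$ with $\calT w=\lambda w$ and $\lambda\ne0$. But if
$w$ vanishes on $S^+$, then $w=\lambda^{-l}\calT^lw$ vanishes for $x_1>-l$, for
every $l\in\N$. This is a contradiction.

\emph{Step 3: surjectivity.}
Let $v\in X$. By Steps 1 and 2 there is $z\in\calH$ with $J_+Tz=J_+v$. Since
$J_+$ is injective, $Tz=v$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
\emph{Part 1:} The space $V$ is the orthogonal sum of
$P:=\operatorname{span}\{v_1^+,\dots,v_{\nbar}^+\}$ and
$\Vd:=X\cap H^1_\gamma(S^+)$. Each of $v_1^+,\dots,v_{\nbar}^+$ is an
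eigenvector of $\calT$ by Lemma \ref{lemm:prop} below. To treat $\Vd$, let
\[
\Ed:=\{u\in E:\ u|_{S^+}\in H^1_\gamma(S^+)\}.
\]
By \eqref{eq:bessel}, $T(u,c)$ lies in $\Vd$ if and only if $u\in\Ed$. So
Proposition \ref{prop:T} shows that $T:\Ed\oplus l^2\to\Vd$ is bijective. It is
bounded for the $H^1$ norm, again by \eqref{eq:bessel}, and hence it is an
isomorphism of Hilbert spaces.

The space $\Ed$ is finite-dimensional and $\calT$-invariant. Choose a basis
$u^{(1)},\dots,u^{(d)}$ of it in which $\calT$ has Jordan form. The eigenvalues
are nonzero, so these functions are Floquet modes by Lemma \ref{lemm:root}, and
so are the $w_n$. Restricted to $S^+$, the sequence
\[
v_1^+,\dots,v_{\nbar}^+,\quad u^{(1)},\dots,u^{(d)},\quad w_{N+1},w_{N+2},\dots
\]
is therefore a Riesz basis of $V$ consisting of Floquet modes. On the first and
the last group $\calT$ acts diagonally, and on the middle group it acts by a
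finite Jordan matrix.

\emph{Part 2:} If the problem is well posed, then $\tau|_V$ is an isomorphism
onto $H^\tau_\gamma$. It maps the Riesz basis of Part 1 to a Riesz basis.
Since $\calR\tau=\tau\calT$ on $V$, the two matrices coincide.
\end{proof}

\begin{remark}
By \eqref{eq:annulus} we have $|\lambda_n|<e^{\delta-\kappa_n}\le e^{-\alpha}$.
The eigenvalues on $\Ed$ have modulus less than $1$, because
$\|\calT^lh\|_{H^1(S^+)}\to0$ for $h\in H^1(S^+)$. Hence $\calT|_{\Vd}$ is
compact with spectral radius less than $1$. This is the additional assertion
needed in \cite{HS} to settle the conjecture in \cite{Fliss}.
\end{remark}

\appendix
\section{On the radiation condition}
\renewcommand{\thesection}{A}

\begin{lemma}\label{lemm:prop}
Under assumption \eqref{eq:rad}, the modes $v_1^+,\dots,v_{\nbar}^+$ are
eigenvectors of $\calT$.
\end{lemma}

\begin{proof}
Let $\widetilde P$ be the span of all Floquet modes on $S^+$ with real quasi
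momentum. By Lemma \ref{lemm:root} it is $\calT$-invariant, and each of its
elements is annihilated by a product of operators $\calT-\lambda$ with
$|\lambda|=1$. These operators are injective on $H^1_\gamma(S^+)$, since
$\calT^lh\to0$ there. Thus $\widetilde P\cap H^1_\gamma(S^+)=\{0\}$, and
$P=\widetilde P\cap H^{1,+}_\gamma(S^+)$ is $\calT$-invariant.

By \eqref{eq:rad} the form $-iq$ is an inner product on $P$. It is preserved by
$\calT$, because $q$ does not depend on $x_1$. So $\calT|_P$ is unitary for
this inner product, and all its root vectors are eigenvectors. By Lemma
\ref{lemm:root} this applies to $v_1^+,\dots,v_{\nbar}^+$.
\end{proof}

\end{document}
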